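\documentclass[12pt, twoside, leqno]{article}
\usepackage{amsmath,amsthm}
\usepackage{amssymb,latexsym}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{xrem}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\RR}{\mathcal{L}}

\begin{document}

\baselineskip=17pt

\title{The smallest class number of a function field of given genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
I prove that the smallest class number of a function field of genus $g$ over $\F_q$ is asymptotic to $(1-1/q)e^{-\gamma}q^g/(2\log_q g)$ as $g$ tends to infinity through all integers. So the lower bound given by the Riemann hypothesis is sharp for every $q$. It remains sharp when the numbers of places of small degree are prescribed.
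\end{abstract}

\subsection*{Introduction}

In \cite{st3} Stirpe found a function field of genus $4$ over $\F_2$ with class number one, which had been missed in \cite{lemaqu}. The list of fields with class number one was then completed in \cite{mest}, \cite{rzvi} and \cite{shsh}. For class numbers two and three see \cite{lb} and \cite{pi}. Here we ask how small the class number can be for an arbitrary genus and an arbitrary finite field.

Let $q$ be a power of a prime $p$. All function fields $F$ have full constant field $\F_q$. We write $g(F)$ for the genus, $h(F)$ for the divisor class number and $B_k(F)$ for the number of places of degree $k$. Let $h_q(g)$ be the least class number in genus $g$. For $g\ge q$ put
\[
\lambda=2\log_q g,\qquad \mu_q(g)=\Big(1-\frac1q\Big)e^{-\gamma}\,\frac{q^g}{\lambda},
\]
where $\gamma$ is Euler's constant. Implied constants are absolute, except where $q$ is said to be fixed.

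The bound $h_q(g)\ge q^{g-1}(q-1)^2/((q+1)(g+1))$ is proved in \cite{lamd}. The explicit formula of Lebacque and Zykin (see \cite{lezy}, Section 2) gives the stronger estimate $h_q(g)\ge\mu_q(g)\exp(-O(1/\lambda))$. A field can come near this value only if it has very few places of degree up to about $\lambda$. Stirpe's theorem in \cite{st2} gives fields without places of degree up to about $\lambda/2$, and this corresponds to a loss of a factor $2$ in the class number. We show that the lower bound is the true size.

\begin{theorem}\label{main}
For every prime power $q$ and every integer $g\ge q$,
\[
h_q(g)=\mu_q(g)\exp\Big(O\Big(\frac{\log\lambda}{\lambda}\Big)\Big).
\]
\end{theorem}

For comparison, the result of \cite{st3} is $h_2(4)=1$, and $\mu_2(4)=1.12\ldots$\,. That example is recognized by the condition $(B_1,B_2,B_3,B_4)=(0,0,0,1)$. We deduce Theorem \ref{main} from a result in which conditions of this kind may be imposed freely.

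\begin{theorem}\label{general}
There is an absolute constant $C\ge1$ with the following property. Let $n\ge10$ be even, let $b_1,\dots,b_n$ be non-negative integers with sum at most $q^{n/2}$, and let $g\ge Cpn^4q^{n/2}$ be an integer.
\begin{enumerate}
\item[(a)] There is a function field $F$ of genus $g$ with $B_i(F)=b_i$ for all $i\le n$.
\item[(b)] If $\lambda\le 3n/2$, then $F$ can be chosen so that also
\[
h(F)=\mu_q(g)\prod_{i\le n}(1-q^{-i})^{-b_i}\cdot\exp\Big(O\Big(\frac{\lambda-n+1}{n}\Big)\Big).
\]
\item[(c)] Every function field of genus $g$ with at least $b_i$ places of degree $i$ for all $i\le n$ has class number at least
$\mu_q(g)\prod_{i\le n}(1-q^{-i})^{-b_i}\cdot\exp(-O(1/\lambda))$.
\end{enumerate}
\end{theorem}

For large $\lambda$ the largest admissible $n$ is $\lambda-O(\log\lambda)$, and the error in (b) is then the same as in Theorem \ref{main}. The condition on $g$ is optimal apart from the factor $Cpn^4$, because the Weil bound forces $2g\ge q^{n/2}$ when all $b_i$ vanish. Part (c) follows directly from \cite{lezy}. Anbar and Stichtenoth \cite{anst} realize a fixed sequence $(b_i)$ in every sufficiently large genus. When only $b_1$ is prescribed, they can take it as large as a constant multiple of $g$.

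The largest genus with class number one is $4$. The first corollary gives the largest genus with class number at most $H$. It leaves at most two values for each large $H$, and only one value outside a set of logarithmic density zero.

\begin{corollary}\label{largest}
Fix $q$ and $\varepsilon>0$. Let $g_q(H)$ be the largest genus of a function field with class number at most $H$, and put
\[
y=\log_qH+\log_q\log_q\log_qH+\log_q\frac{2e^\gamma q}{q-1}.
\]
Then $\lfloor y-\varepsilon\rfloor\le g_q(H)\le\lfloor y+\varepsilon\rfloor$ for all large $H$.
\end{corollary}

The second shows that above the minimum there are no large gaps. Recall that all class numbers in genus $g$ are at most $q^g\exp(O(g))$.

\begin{corollary}\label{gaps}
Fix $q$. There is $c>0$ such that, for all large $g$ and every real $v$ with $\mu_q(g)\le v\le q^g\exp(cg/(\log g)^4)$, some function field of genus $g$ has class number $v\,(1+O(\log\log g/\log g))$.
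\end{corollary}

The construction starts from a classical fact: an element of small norm in an imaginary quadratic order of large conductor lies in the base ring. We combine the corresponding ring class field with a cyclic extension twisted by the degree. Such twists are also used in \cite{st2} and \cite{st3}. The places of degree between $n$ and $\lambda$ cannot be removed in this way, and we bound their number by Selberg's sieve and by averaging. The genus is adjusted with a double cover, following \cite{six}. For the basic theory of function fields we refer to \cite{sti}, and for class field theory to \cite{arta}.

\subsection*{The abelian extension}

In this section and the next, $n=2d\ge10$ and $\nu$ are integers with $n<\nu\le3n/2$. For a function field $F$ we put
\[
\Sigma(F)=\sum_{n<k\le\nu}B_k(F)q^{-k}.
\]

\begin{proposition}\label{abelian}
There is an abelian extension $E$ of $K=\F_q(x)$ with exactly $q^d+1$ rational places and no other place of degree at most $n$, such that
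\[
g(E)=O(pn^3q^d),\qquad \Sigma(E)=O\big((\nu-n)/n\big).
\]
\end{proposition}

Let $\sigma$ be the involution $x\mapsto1-x$ of $K$ and let $t=x^2-x$. Then $\F_q[x]=\F_q[t]\oplus x\F_q[t]$, and $\F_q[t]$ is the ring of invariants of $\sigma$.

At least $(q^d-1)/2$ elements of $\F_{q^d}$ are not of the form $\xi^2-\xi$ with $\xi\in\F_{q^d}$, while fewer than $2q^{d/2}$ elements have degree less than $d$ over $\F_q$. Since $d\ge5$, some element of degree $d$ is not of that form. Let $m\in\F_q[t]$ be its minimal polynomial. As a polynomial in $x$, $m$ is monic and irreducible of degree $n$. The ring class group
\[
G_0=(\F_q[x]/m)^*/(\F_q[t]/m)^*
\]
has order $q^d+1$. Let $f=f_0+xf_1$ be prime to $m$, with $f_0,f_1\in\F_q[t]$. Its class $[f]\in G_0$ is trivial if and only if $m\mid f_1$, or equivalently $f\equiv\sigma f \bmod m$. The terms $f_0$ and $xf_1$ have degrees of different parity in $x$, so
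\begin{equation}\label{small}
[f]=1\ \text{ and }\ f\ne\sigma f\quad\Longrightarrow\quad\deg f>n.
\end{equation}
We first count the irreducible polynomials of this kind.

\begin{lemma}\label{sieve}
Let $n<k\le3n/2$. Let $\mathcal T_k$ be the set of monic irreducible $P\in\F_q[x]$ of degree $k$ with $[P]=1$ and $P\neq\sigma P$. Then $|\mathcal T_k|\le512\,q^{k-d}/k$.
\end{lemma}

\begin{proof}
In this proof the degree of $c\in\F_q[t]$ is taken with respect to $t$, and $|c|=q^{\deg c}$. The letter $\fp$ denotes a prime of $\F_q[t]$. We shall use $\prod_\fp(1-|\fp|^{-2})^{-1}=(1-1/q)^{-1}\le2$.

Write $P=\alpha+xm\beta$ with $\alpha,\beta\in\F_q[t]$ and $\beta\ne0$. If $k$ is even, then $\alpha$ is monic of degree $k/2$ and $\deg\beta<k/2-d$. If $k$ is odd, then $\deg\alpha<(k+1)/2$ and $\beta$ is monic of degree $(k-1)/2-d$. In both cases $\alpha$ runs over a set of $q^{\lceil k/2\rceil}$ polynomials which is exactly equidistributed modulo every polynomial of degree at most $k/2$. Moreover a monic $c$ divides at most $q^{\lfloor k/2\rfloor-d}/|c|$ of the possible $\beta$.

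Fix $\beta$ and put $z=\lfloor k/4\rfloor$. Let $\mathcal P$ be the set of primes $\fp\nmid\beta$ of degree at most $z$ which are not inert in $\F_q[x]$. For $\fp\in\mathcal P$ let $\omega_\fp\in\{1,2\}$ be the number of primes of $\F_q[x]$ above $\fp$. Each of these divides $\alpha+xm\beta$ for exactly one class of $\alpha$ modulo $\fp$. Two different primes give different classes, because $m\beta$ is a unit modulo $\fp$. If $P$ is irreducible, then $\alpha$ avoids these $\omega_\fp$ classes. We may therefore assume $\omega_\fp<|\fp|$ for all $\fp\in\mathcal P$.

We apply Selberg's sieve. Put $w_\fp=\omega_\fp/(|\fp|-\omega_\fp)$. Let $e_\fp(\alpha)$ be $-1$ on the excluded classes and $w_\fp$ on the others. This function has mean $0$ and mean square $w_\fp$. Define
\[
\Lambda(\alpha)=\sum_c\prod_{\fp\mid c}e_\fp(\alpha),\qquad S=\sum_c\prod_{\fp\mid c}w_\fp,
\]
where $c$ runs over the squarefree products of primes of $\mathcal P$ with $\deg c\le z$. As $2z\le k/2$, the summands of $\Lambda$ are orthogonal, so $\Lambda$ has mean square $S$. But $\Lambda(\alpha)=S$ if $\alpha$ avoids all the excluded classes. Hence the proportion of such $\alpha$ is at most $1/S$.

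Since $w_\fp\ge(1-1/|\fp|)^{-\omega_\fp}-1$, the number $S$ is at least the sum of $q^{-\deg f}$ over the monic $f\in\F_q[x]$ of degree at most $z$ in $x$ whose prime factors lie above $\mathcal P$. Without the last condition this sum is $z+1$. The omitted primes are inert or divide $\beta$, so
\[
z+1\le S\prod_\fp(1-|\fp|^{-2})^{-1}\prod_{\fp\mid\beta}(1-|\fp|^{-1})^{-2}\le2S\prod_{\fp\mid\beta}\Big(1+\frac6{|\fp|}\Big).
\]
We expand the last product and sum over $\beta$. This gives
\[
|\mathcal T_k|\le\frac{2q^{k-d}}{z+1}\prod_\fp\Big(1+\frac6{|\fp|^2}\Big)\le\frac{8q^{k-d}}{k}\cdot2^6.\qedhere
\]
\end{proof}

The group $G_0$ does not detect the invariant polynomials. For these we use a second group. Let $M$ be the least power of $p$ greater than $3n/2$ and let $N=3nM/p$. Then $M\le3pn/2$ and $N\le9n^2/2$. Let $K_\infty=\F_q((1/x))$, with valuation $v_\infty$, and put
\[
U_j=1+x^{-j}\F_q[[1/x]],\qquad W=U_1/U_NU_1^M.
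\]
The involution $\sigma$ extends to $K_\infty$ and preserves every $U_j$. We have a homomorphism
\[
u\colon K_\infty^*\to U_1,\qquad u(z)=(-1)^{v_\infty(z)}z/\sigma z .
\]

\begin{lemma}\label{uniform}
Suppose that $w\in K\cap U_1$ has a simple zero, and that its distinct zeros and poles have total degree at most $3n$. If $\psi$ is chosen uniformly in $\mathrm{Hom}(W,\Z/M\Z)$, then $\psi(w)$ is uniformly distributed in $\Z/M\Z$.
\end{lemma}

\begin{proof}
The exponent of the finite group $W$ divides $M$, so it is enough to show that $w$ has order $M$ in $W$. Otherwise $(w/y^p)^{M/p}\in U_N$ for some $y\in U_1$. Then $w/y^p\in U_{3n}$, and so $dw/w$ vanishes at $\infty$ to order at least $3n-1$. But $dw/w$ is a non-zero differential of $K$ whose polar divisor has degree at most $3n$. Its divisor of zeros has degree at most $3n-2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{abelian}]
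Let $P_0\in\F_q[x]$ be a monic irreducible cubic. It is prime to $\sigma P_0$, since otherwise $\sigma$ would fix one of its three roots, whereas the fixed points of $\sigma$ are rational. So Lemma \ref{uniform} applies to $u(P_0/x^3)$. It follows that
\begin{equation}\label{onto}
\psi(u(U_1))=\Z/M\Z
\end{equation}
with probability at least $1-1/p\ge1/2$.

Every $P\in\mathcal T_k$ is also prime to $\sigma P$. Indeed, otherwise $p$ is odd and $\sigma P=-P$, so that $m\mid P$, which is impossible. Thus Lemma \ref{uniform} applies to $u(P)$. Let $T_k(\psi)$ be the number of $P\in\mathcal T_k$ with $\psi(u(P))=-k$. Its mean value is $|\mathcal T_k|/M$. By Lemma \ref{sieve} we can fix $\psi$ satisfying both (\ref{onto}) and
\begin{equation}\label{average}
(q^d+1)M\sum_{n<k\le\nu}T_k(\psi)q^{-k}\le2(q^d+1)\sum_{n<k\le\nu}|\mathcal T_k|q^{-k}=O\Big(\frac{\nu-n}n\Big).
\end{equation}

The idele class group of $K$ is $(\prod_{P\ne\infty}\mathcal O_P^*\times K_\infty^*)/\F_q^*$, where $\mathcal O_P$ is the completed local ring at $P$. We map it to $G=G_0\times\Z/M\Z$ by
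\[
(z_P)_P\longmapsto\big([z_m],\ \psi(u(z_\infty))-v_\infty(z_\infty)\big).
\]
This is a continuous surjective homomorphism. Class field theory gives an abelian extension $E/K$ with group $G$, whose conductor divides $(m)+N\infty$. We examine its places.

By (\ref{onto}), the decomposition group and the inertia group at $\infty$ are both $1\times\Z/M\Z$. So there are exactly $q^d+1$ places above $\infty$, all rational. In particular the constant field of $E$ is $\F_q$. The conductor-discriminant formula gives $2g(E)-2\le|G|(n+N-2)$, and hence $g(E)=O(pn^3q^d)$.

The inertia group at $m$ is $G_0\times0$. Since $u(m)=1$, the Frobenius at $m$ in the quotient $\Z/M\Z$ is $\pm n$. So the places above $m$ have degree $\mathrm{lcm}(n,M)>3n/2$.

For any other monic irreducible $P$, the Frobenius is, up to inversion, $\Theta(P)$, where
\[
\Theta(f)=\big([f],\ \psi(u(f))+\deg f\big).
\]
Let $r$ be the order of $\Theta(P)$. The places above $P$ have degree $k=r\deg P$, and $f=P^r$ satisfies $\Theta(f)=(1,0)$. Suppose that $k\le\nu$. If $f=\sigma f$, then $k$ is even and $u(f)=1$, so $M\mid k$. This is impossible because $k<M$. Hence $f\ne\sigma f$, and $k>n$ by (\ref{small}). We have shown that the only places of degree at most $n$ lie above $\infty$.

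It remains to estimate $\Sigma(E)$, so let $n<k\le\nu$. The places with $r=1$ contribute the left side of (\ref{average}). The case $r=2$ does not occur: $m$ would divide $(P-\sigma P)(P+\sigma P)$, and $\deg P<n$ would give $\sigma P=\pm P$ and $f=\sigma f$. For a given $k$ there are at most $2q^{k/3}$ polynomials $P$ with $r\ge3$. Their contribution to $B_k(E)q^{-k}$ is at most
\[
2|G|q^{-2k/3}=O(pn\,q^{-n/6})=O(n2^{-n/6})=O(1/n).
\]
Summing over $k$ completes the proof.
\end{proof}

\subsection*{The prescribed places and the genus}

A function field $L$ satisfies $B_r(L)>(q^r-(6g(L)+3)q^{r/2})/r$ (see \cite{six}, Lemma 2.1). In particular
\begin{equation}\label{exist}
B_r(L)>4^{g(L)}\quad\text{for all }r\ge4g(L)+20.
\end{equation}
We write $\RR(D)$ for the Riemann--Roch space of a divisor $D$. The next step turns the rational places of $E$ into places of the required degrees.

\begin{lemma}\label{prescribe}
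Let $b_1,\dots,b_n$ be non-negative integers with sum at most $q^d$. There is a function field $L$ with $B_i(L)=b_i$ for all $i\le n$, such that $g(L)=O(pn^4q^d)$ and $\Sigma(L)=O((\nu-n)/n)$.
\end{lemma}

\begin{proof}
Let $E$ be as in Proposition \ref{abelian} and let $Q_1,\dots,Q_s$ be its rational places, where $s=q^d+1$. Choose $e\in\{2n+1,2n+2\}$ prime to $p$. Choose monic polynomials $\varphi_1,\dots,\varphi_s\in\F_q[Y]$ of degree $e$ as follows. For each $i\le n$, exactly $b_i$ of them are products of two irreducible polynomials of degrees $i$ and $e-i$. The others are irreducible. All are squarefree, since $e-i>n$.

Put $\rho=4g(E)+s+2n$. By (\ref{exist}), $E$ has places $R$ and $R'$ of degrees $\rho$ and $\rho+1$. By Riemann--Roch, the elements of $\RR(R)$ take arbitrary values on any set of other places of total degree at most $s+2n$. The same holds for $\RR(R')$. So there are $a_1,\dots,a_{e-1}\in\RR(R)$ and $a_0\in\RR(R')$ such that
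\[
\Phi=Y^e+a_{e-1}Y^{e-1}+\dots+a_0
\]
reduces to $\varphi_j$ at $Q_j$ for every $j$. If $a_0$ is constant, we add to it a non-zero element of $\RR(R'-\sum Q_j)$. Thus we may assume that $a_0$ has a simple pole at $R'$.

For $w\in\RR(R-\sum Q_j)$ let $L_w=E(y)$, where $\Phi(y)+w=0$. The Newton polygon at $R'$ shows that $\Phi+w$ is irreducible and that $R'$ is totally ramified. So $L_w/E$ is separable of degree $e$ and $L_w$ has constant field $\F_q$. The coefficients of $\Phi+w$ lie in $\RR(R+R')$, so by Gauss's lemma the polar divisor of $y$ has degree at most $2\rho+1$. Castelnuovo's inequality for the subfields $E$ and $\F_q(y)$ (see \cite{sti}, Theorem 3.11.3) gives
\[
g(L_w)\le e\,g(E)+2\rho(e-1)=O(pn^4q^d).
\]
By Kummer's theorem the places above $Q_j$ correspond to the irreducible factors of $\varphi_j$, with the same degrees. All other places of $L_w$ have degree greater than $n$. Hence $B_i(L_w)=b_i$ for $i\le n$.

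Now consider the places of $L_w$ whose degree $k$ satisfies $n<k\le\nu$. At most $s$ of them lie above the $Q_j$. Since $k<2n$, each of the others lies above a place $Q$ of $E$ of the same degree $k$, and $Q\ne R,R'$. The number of places of degree $k$ above $Q$ is at most the number of roots of $\Phi+w$ in the residue field $\F_{q^k}$ of $Q$, counted with multiplicity. As $w$ varies, its value at $Q$ is uniformly distributed. Let $\varphi$ be the reduction of $\Phi$ at $Q$. The derivative $\varphi'$ has degree $e-1$, so the mean number of roots is
\[
q^{-k}\sum_{\xi\in\F_{q^k}}\mathrm{ord}_\xi(\varphi-\varphi(\xi))
\le q^{-k}\sum_{\xi\in\F_{q^k}}(1+\mathrm{ord}_\xi\varphi')\le1+\frac{e-1}{q^k}\le2.
\]
Therefore some $w$ satisfies $\Sigma(L_w)\le2\Sigma(E)+sq^{-n}$. As $sq^{-n}=O(1/n)$, we can take $L=L_w$.
\end{proof}

The following lemma is the double cover argument of \cite{six}, Section 2, with some ramification imposed.

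\begin{lemma}\label{double}
There is an absolute constant $C_1$ with the following property. Let $L$ be a function field and let $S$ be a finite set of places of total degree $\delta$. For every integer $g\ge C_1(g(L)+\delta+1)$ there is a separable quadratic extension $F/L$ of genus $g$, with constant field $\F_q$, in which every place of $S$ ramifies.
\end{lemma}

\begin{proof}
Take a place $R_0$ of degree $r_0=4g(L)+\delta+20$. By Riemann--Roch there is a non-zero $f_0\in\RR(R_0+\sum_{P\in S}P)$ with a simple pole at every place of $S$. If $p=2$, let $\delta_0$ be the degree of its polar divisor. If $p$ is odd, the places where $f_0$ has odd valuation have even total degree, which we call $2\delta_0$. In both cases $\delta_0\le\delta+r_0$. Put $r=g-2g(L)+1-\delta_0$. If $C_1$ is large enough, then $r>2(\delta+r_0)$. So (\ref{exist}) applies to $r$, and no place of degree $r$ is a zero or a pole of $f_0$.

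If $p=2$, take a place $R$ of degree $r$ and a non-constant $f_1\in\RR(R)$. Let $F=L(y)$ with $y^2+y=f_0+f_1$. All poles of $f_0+f_1$ are simple.

If $p$ is odd, the group of divisor classes of degree zero modulo doubles has order at most $4^{g(L)}$. By (\ref{exist}) there are distinct places $R_1,R_2$ of degree $r$ and a function $f_1$ with divisor of the form $R_1-R_2+2D$. Let $F=L(y)$ with $y^2=f_0f_1$.

In both cases $F/L$ is ramified, every place of $S$ ramifies, and the different has degree $2(\delta_0+r)$. So the constant field is $\F_q$ and $g(F)=2g(L)-1+\delta_0+r=g$.
\end{proof}

\subsection*{The class number}

Let $F$ have genus $g\ge q$ and put $N_k=\sum_{i\mid k}iB_i(F)$. We recall the explicit formula of \cite{lezy}, Section 2. By the functional equation, the numerator of the zeta function takes the value $h(F)q^{-g}$ at $1/q$. Hence
\[
\log h(F)=g\log q+\sum_{k\ge1}\frac{N_k-q^k-1}{kq^k}.
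\]
The Weil bound $|N_k-q^k-1|\le2gq^{k/2}$ shows that the terms with $k>\lceil\lambda\rceil$ contribute $O(1/\lambda)$. Also
\[
\sum_{k\le\lceil\lambda\rceil}\frac{1+q^{-k}}k=\log\lambda+\gamma-\log(1-1/q)+O(1/\lambda).
\]
It follows that
\begin{equation}\label{formula}
\log\frac{h(F)}{\mu_q(g)}=\sum_{i\le\lceil\lambda\rceil}B_i(F)\,\ell_i+O(1/\lambda),
\qquad \ell_i=\sum_{j\le\lceil\lambda\rceil/i}\frac1{jq^{ij}}.
\end{equation}
Put $\varepsilon_i=-\log(1-q^{-i})$. Then
\begin{equation}\label{tail}
0\le\varepsilon_i-\ell_i\le\sum_{k>\lceil\lambda\rceil}q^{-k}\le g^{-2}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{general}]
Since $\sum b_i\le g$, part (c) follows from (\ref{formula}) and (\ref{tail}).

We have $\lambda>n$, so we may take $\nu=\min(\lceil\lambda\rceil,3n/2)$ in the preceding sections. Let $L$ be given by Lemma \ref{prescribe} and let $S$ be the set of its places of degree at most $n$. Their total degree is at most $nq^{n/2}$. If $C$ is large enough, Lemma \ref{double} gives a quadratic extension $F/L$ of genus $g$ in which all of $S$ ramifies. Then $B_i(F)=b_i$ for $i\le n$, which proves (a).

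Let $n<k\le\nu$. A place of $F$ of degree $k$ cannot lie above a place of degree $k/2$, since such a place belongs to $S$ and ramifies. So $B_k(F)\le2B_k(L)$ and $\Sigma(F)=O((\nu-n)/n)$. If $\lambda\le3n/2$, then $\nu=\lceil\lambda\rceil$, and $\ell_k=q^{-k}$ for $n<k\le\nu$. Now (\ref{formula}) and (\ref{tail}) give
\[
\log\frac{h(F)}{\mu_q(g)}=\sum_{i\le n}b_i\varepsilon_i+\Sigma(F)+O(1/\lambda),
\]
and (b) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The lower bound follows from (\ref{formula}). Suppose first that $\lambda$ exceeds a large absolute constant $\lambda_0$. Then there is a largest even $n\ge10$ with $Cpn^4q^{n/2}\le g$, and it satisfies
\begin{equation}\label{maximal}
g<Cp(n+2)^4q^{n/2+1}.
\end{equation}
Thus $n<\lambda<n+4+2\log_2(C(n+2)^4)$. This gives $\lambda-n=O(\log\lambda)$, and also $\lambda\le3n/2$ if $\lambda_0$ is large enough. The upper bound is now Theorem \ref{general}(b) with all $b_i=0$.

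If $2\le\lambda\le\lambda_0$, take any quadratic extension of $\F_q(x)$ of genus $g$. It has $N_k\le2(q^k+1)$, so the right side of (\ref{formula}) is $O(1)$. This is enough in that range.
\end{proof}

\begin{proof}[Proof of Corollary \ref{largest}]
By Theorem \ref{main},
\[
\log_qh_q(g)=g-\log_q\log_qg-\log_q\frac{2e^\gamma q}{q-1}+o(1).
\]
For $g=g_q(H)$ we have $h_q(g)\le H<h_q(g+1)$. Hence $g\sim\log_qH$, and the same two inequalities then give $g\le y+o(1)$ and $g+1>y-o(1)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{gaps}]
Choose $n$ as in the proof of Theorem \ref{main} and let $j=n/2-1$. Put $V=\log(v/\mu_q(g))$ and
\[
b_1=\lfloor V/\varepsilon_1\rfloor,\qquad b_j=\lfloor(V-b_1\varepsilon_1)/\varepsilon_j\rfloor,
\]
and let the other $b_i$ be zero. By (\ref{maximal}) we have $b_1\le qV\le q^{n/2}/2$ if $c$ is small and $g$ is large. Also $b_j\le\varepsilon_1/\varepsilon_j\le q^j\le q^{n/2}/2$. Finally $0\le V-\sum b_i\varepsilon_i<\varepsilon_j=O(1/n)$. So Theorem \ref{general}(b) gives the required field.
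\end{proof}

\begin{xrem}
For $q=2$ and $m=t^2+t+1=x^4+x+1$ the group $G_0$ has order $5$. The field of \cite{st3} is a constant field twist of the ring class field with this group, so it is a small instance of the idea used in Proposition \ref{abelian}. I do not know whether the factor $n^4$ in Theorem \ref{general} can be replaced by a constant, nor whether the factor $\log\lambda$ in the error term of Theorem \ref{main} can be removed.
\end{xrem}

\end{document}
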